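# Casson–Gordon obstructions of every order for arbitrary links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedl and Powell gave a metabelian Casson–Gordon obstruction to concordance between a two-component link of linking number one and the Hopf link. We extend it to arbitrary pairs of links and to finite covers of arbitrary derived length, with values in an unlocalised cyclotomic Witt group. The obstruction of order $n$ vanishes for links that are Whitney tower concordant of height $n+2.5$. For every $n$ we use it to detect infinitely many links that are $n$-solvably, but not $n.5$-solvably, cobordant to the Hopf link. These links are not detected by the Friedl–Powell invariant, by blowing down, or by the $L^2$-signatures of that order.

## 1. Introduction

Manifolds are compact, oriented and topological, apart from infinite covers. We write $X_L$ for the exterior of a link $L$, $\mathbf H$ for the Hopf link, and $G^{(n)}$ for the derived series of a group $G$.

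We use Cha's $h$-solvable cobordism, recalled in §2, and apply the term to links through their exteriors. Links that are concordant, or Whitney tower or grope concordant of height $h+2$, are $h$-solvably cobordant [C2, §2].

### 1.1 Previous results

Let $L$ have two components and linking number one. Friedl and Powell [FP1, Theorem 1.2], following Casson and Gordon [CG], consider $\mathbb Z/p^i\oplus\mathbb Z/p^j$ covers of $X_L\cup -X_{\mathbf H}$. To a character $\chi$ of $q$-power order on such a cover they attach a Witt class
$$\tau(L,\chi)\in L^0(\mathbb C(\mathbb Z^3))\otimes\mathbb Z[1/q].$$
If $L$ is concordant to $\mathbf H$, this class vanishes for all $\chi$ that kill the lifted meridians and a certain metaboliser of a linking form. They remark that extending the argument to more components or other linking numbers "seems much harder", and that it seems difficult to find examples not already detected by blowing down [FP1, Remark 1.3].

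The strongest related results we know are the following.

- M. H. Kim [K] obtained the same conclusion, for the same links, assuming only a $1.5$-solvable cobordism to $\mathbf H$.
- Cha [C2, Theorems 3.2 and 4.1] obstructed $n.5$-solvable cobordism using Cheeger–Gromov $\rho$-invariants over groups $\Gamma$ with $\Gamma^{(n+1)}=1$. He found links at every depth that are not concordant to $\mathbf H$. The corresponding results for knots [COT1, CT] also rest on $\rho$-invariants.
- For arbitrary pairs of links there are abelian obstructions to $0.5$-solvable cobordism: signatures [CNT], and the Witt class of Cimasoni, Conway and Simian [CCS].
- Cha [C1] obtained Witt classes from towers of $p$-covers. For knots and for two-component links of linking number one, all such covers are abelian.
- Florens and Gilmer [FG] used Casson–Gordon invariants to bound the slice genus of links.

### 1.2 The obstructions

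For a prime $q$, let $\mu\subset\mathbb C^\times$ be the group of roots of unity of $q$-power order, and put $k=\mathbb Q(\mu)$. Let $\mathcal H$ be free abelian of finite positive rank. Let $k(\mathcal H)$ be the fraction field of $k[\mathcal H]$, with its usual involution.

Suppose a closed 3-manifold $N$, with a homomorphism $(\chi,\phi)\colon H_1(N)\to\mu\times\mathcal H$, bounds a 4-manifold $V$ over $\mu\times\mathcal H$. Let $\lambda_V$ be the nonsingular part of the intersection form on $H_2(V;k(\mathcal H))$. Put
$$\tau(N,\chi)=[\lambda_V]-\operatorname{sign}(V)\langle1\rangle\in L^0(k(\mathcal H)).$$
This is independent of $V$ (Lemma 2.1). Every equation involving $\tau$ below includes the assertion that $\tau$ is defined.

Let $X,Y$ be connected 3-manifolds with identified, possibly empty, boundaries. The main example is the exteriors of any two links with the same number of components. Put $M=X\cup_\partial-Y$. For a finite cover $M'\to M$, let $X',Y'$ be the preimages of $X,Y$.

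Let $R$ be $\mathbb Z$, or $\Lambda=\mathbb F_q[t^{\pm1}]$ twisted by a homomorphism $H_1(M')\to\mathbb Z$. Call a submodule $P\subset H_1(M';R)$ a *Lagrangian* if:

- **(L1)** the torsion part of $P$ is its own annihilator for the linking form on the torsion submodule $TH_1(M';R)$;
- **(L2)** the maps from $H_1(X';R)$ and $H_1(Y';R)$ to $H_1(M';R)/P$ become isomorphisms over the fraction field of $R$.

**Theorem A (all links).** *Suppose $X$ and $Y$ are $1.5$-solvably cobordant. Every epimorphism $\phi\colon H_1(X)\to\mathbb Z^r$, $r\ge1$, has an extension to $H_1(M)$ with the following property. Let $\mathcal H\subset\mathbb Z^r$ be any subgroup of prime power index, and let $M'$ be the corresponding cover. Then there is a Lagrangian $P\subset H_1(M';\mathbb Z)$ such that*
$$\tau(M',\chi)=0\in L^0(k(\mathcal H))$$
*for every prime $q$ and every $\chi\colon H_1(M')\to\mu$ that kills $P$.*

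There is no hypothesis on the number of components, the linking numbers or the Alexander polynomial. Theorem A contains the theorems of Friedl–Powell and Kim (§3.4).

For higher orders, let $W$ be a cobordism from $X$ to $Y$. Put $G=\pi_1W$, and let $\phi\colon G\to\mathbb Z^r$ be onto, with $r\ge1$. Call a finite index subgroup $G'\subset G$ *$(q,n)$-admissible* if $G^{(n)}\subset G'$ and $\ker\phi$ acts on $G'\backslash G$ through a $q$-group.

**Theorem B (all orders).** *Let $W$ be an $n.5$-solvable cobordism, $n\ge1$. Let $W'$ be the cover given by a $(q,n)$-admissible subgroup $G'$. Put $M'=\partial W'$ and $\mathcal H=\phi(G')$.*

1. *For every $\chi\colon G'\to\mu$ we have $\tau(M',\chi)=\tau(M',1)$ in $L^0(k(\mathcal H))$.*
2. *For every generic epimorphism $\psi\colon\mathcal H\to\mathbb Z$, the kernel $P$ of $H_1(M';\Lambda)\to H_1(W';\Lambda)$ is a Lagrangian.*
3. *Suppose $\chi\colon H_1(M';\mathbb F_q)\to\mathbb F_q$ kills the image of $P$. For large $j$, its pullback to the $q^j$-fold cyclic cover given by $\psi$ extends over the corresponding cover of $W'$.*

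*Here "generic" means outside finitely many hyperplanes of $\operatorname{Hom}(\mathbb Z^r,\mathbb Q)$ that depend only on $W,\phi,q$. For $r=1$ it is no condition.*

The theorem is designed to be iterated. Every finite cover induced from $\mathbb Z^r$ is $(q,1)$-admissible. Parts (2) and (3) supply characters that extend, and the cyclic covers in (3) preserve admissibility. Finally, the kernel of a $\mu$-valued character on a $(q,i)$-admissible subgroup is $(q,i+1)$-admissible, because the new monodromy lies in the wreath product of a cyclic $q$-group with the old one.

### 1.3 Applications

**Theorem C.** *Fix $n\ge1$ and a finite set of slopes. There are two-component links $L_0,L_1,L_2,\dots$, with linking number one and unknotted components, such that $L_0$ is smoothly concordant to $\mathbf H$ and the following hold.*

1. *Each $L_a$ is $n$-solvably cobordant to $\mathbf H$.*
2. *No two of $\mathbf H,L_1,L_2,\dots$ are $n.5$-solvably cobordant. In particular, no two are Whitney tower or grope concordant of height $n+2.5$.*
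3. *Put $M_a=X_{L_a}\cup-X_{\mathbf H}$. There are degree one maps $M_a\to M_0$ that induce isomorphisms on $\pi_1/\pi_1^{(n+1)}$. They preserve the $\rho$-invariants of all homomorphisms to groups $\Gamma$ with $\Gamma^{(n+1)}=1$.*
4. *Each $L_a$ satisfies the conclusion of the Friedl–Powell theorem.*
5. *Surgery on either component of $L_a$, along any of the given slopes, turns the other component into a knot with trivial Alexander module.*

If the given slopes include $\pm1$, then all blow-downs are topologically slice by Freedman's theorem [FQ, 11.7B]. Part (4) shows that already for $n=1$ our obstruction detects links that those of [FP1] and [K] miss. Part (3) covers all the $\rho$-invariants that obstruct $n.5$-solvable cobordism in [C2]. We make no claim about groups of greater derived length.

**Theorem D.** *Let $L$ be the unknot, or any link having an unknotted component with nonzero linking number with another component. For each $n\ge 1$ there are links $L_0,L_1,\dots$, with $L_0$ smoothly concordant to $L$, that satisfy (1)–(3) of Theorem C with $L$ in place of $\mathbf H$. In the second case, their components have the same knot types as those of $L$.*

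Zero surgery on $K\#-K'$ is $X_K\cup-X_{K'}$. So for the unknot, Theorem D distinguishes knots modulo $n.5$-solvability for every $n$, using only finite covers.

## 2. Preliminaries

### 2.1 Solvable cobordism

Let $W$ be connected, with $\partial W=M$ and $G=\pi_1W$, and suppose the inclusions induce $H_1(X)\cong H_1(W)\cong H_1(Y)$. By duality, $H_*(W,X)$ and $H_*(W,Y)$ are free, concentrated in degree two, and of equal rank.

Following [C2, Definition 2.8], $W$ is *$n$-solvable* if this rank is $2s$ and there are classes $\xi_1,\dots,\xi_s,\eta_1,\dots,\eta_s\in H_2(W;\mathbb Z[G/G^{(n)}])$ with
$$\lambda(\xi_i,\xi_j)=0,\qquad\lambda(\xi_i,\eta_j)=\delta_{ij}.$$
It is *$n.5$-solvable* if, in addition, the $\xi_i$ lift to classes over $\mathbb Z[G/G^{(n+1)}]$ that still satisfy $\lambda(\xi_i,\xi_j)=0$. The $\xi_i,\eta_i$ project to bases of $H_2(W,X)$ and $H_2(W,Y)$.

Both conditions are preserved by stacking with a homology cobordism. They are also preserved by gluing on $B\times I$, where $B$ is a 3-manifold attached along some components of $\partial X$. Indeed, the relative homology is unchanged, and the classes push forward and still span it.

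### 2.2 Duality

Let $V$ be a 4-manifold with boundary $N$. Take a rank one unitary coefficient system over a PID with involution. Poincaré duality makes $H_2(V)$ and $H_2(V,N)$ dual modulo torsion. It also gives a nonsingular linking pairing between $TH_2(V,N)$ and $TH_1(V)$, with $\operatorname{lk}(\partial y,x)=\pm\operatorname{lk}(y,i_*x)$. Hence, in $TH_1(N)$,
$$\big(\partial\,TH_2(V,N)\big)^\perp=\ker\big(TH_1(N)\to H_1(V)\big).\tag{2.1}$$

### 2.3 The invariant is well defined

**Lemma 2.1.** *The class $\tau(N,\chi)$ is independent of $V$.*

*Proof.* By Novikov additivity it suffices to show that $[\lambda_V]-\operatorname{sign}(V)\langle1\rangle=0$ for closed $V$. This difference is a homomorphism on
$$\Omega_4^{\rm top}(B(\mu\times\mathcal H))=\Omega_4^{\rm top}\oplus H_4(\mu\times\mathcal H);$$
compare [C1, §2]. It vanishes on $\Omega_4^{\rm top}$, since the Witt class of a unimodular integral form is determined by its signature.

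We have $H_4(\mu)=0$. By the Künneth theorem, $H_4(\mu\times\mathcal H)$ is therefore generated by products $N^3\times S^1$ in which the circle maps to a basis element of $\mathcal H$. Such a product has signature zero and is $k(\mathcal H)$-acyclic. ∎

## 3. Proofs of Theorems A and B

Let $W$ be $n.5$-solvable, and let $G'\subset G$ have index $d$. We use three kinds of $d$-dimensional representations $U$ of $G$.

- **(a)** $G'$ is $(q,n)$-admissible, and $U$ is induced from the character $\chi\phi\colon G'\to k(\mathbb Z^r)^\times$.
- **(b)** $G'$ is $(q,n)$-admissible, and $U$ is induced from $t^{\psi\phi}\colon G'\to\mathbb F_q(t^{1/e})^\times$. Here $e$ is chosen so that $\psi$ extends to $\mathbb Z^r\to\frac1e\mathbb Z$.
- **(c)** $G'=\phi^{-1}(\mathcal H)$ has index a power of a prime $p$, and $U=\mathbb Q[G'\backslash G]$.

In cases (a) and (b) put $p=q$. Shapiro's lemma identifies $H_*(W;U)$, with its intersection form, with the homology of $W'$ in the corresponding rank one system. The representation factors through $G/G^{(n+1)}$ in case (a), and through $G/G^{(n)}$ in the other cases.

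### 3.1 Ranks

The next lemma is a variant of the injectivity theorem of [FP2] and of the rank estimate in [K].

**Lemma 3.1.** *Let $A$ be a finite matrix over $\mathbb ZG$ whose augmentation has rank $m$ modulo $p$. Then $A$ has rank at least $dm$ on $U$. In case (b) we require $\psi$ to avoid finitely many hyperplanes, depending only on $A,\phi,q$.*

*Proof.* Passing to a submatrix, assume that $A$ is $m\times m$ and that $D=\det\phi(A)\in\mathbb Z[\mathbb Z^r]$ satisfies $D(1)\not\equiv0\pmod p$.

Consider the permutation module $U_0=\overline{\mathbb F}_p[G'\backslash G]$. The normal subgroup $\ker\phi$ acts through a $p$-group. It therefore has nonzero invariants on each simple subquotient, and so acts trivially there. Thus the composition factors of $U_0$ are characters $\omega_1,\dots,\omega_d$ of $\mathbb Z^r$.

For any character $\theta$ of $\mathbb Z^r$ with values in an extension field, the determinant of $A$ on $U_0\otimes\theta$ is consequently
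$$\prod_{i=1}^dD(\omega_i\theta).$$

In case (a), reduce the matrix by the homomorphism $\mathbb Z[\mu]\to\mathbb F_q$ that sends $\mu$ to $1$. We obtain this determinant with $\theta$ the tautological character into $\mathbb F_q(\mathbb Z^r)$. It is nonzero.

In case (b), $\theta=t^\psi$. The determinant is nonzero whenever $\psi$ is injective on the support of $D$.

In case (c), reduce modulo $p$. All $\omega_i$ are trivial, and the determinant is $D(1)^d\ne0$. ∎

Apply the lemma to the boundary matrices of a finite free chain complex for $(W,X)$. This gives $\dim H_i(W,X;U)\le d\dim H_i(W,X;\mathbb F_p)$. Using the Euler characteristic, we obtain
$$H_i(W,X;U)=0\quad(i\ne2),\qquad\dim H_2(W,X;U)=2sd.\tag{3.1}$$
The same holds for $Y$. The hyperplanes arising from these finitely many matrices define "generic".

### 3.2 Vanishing

**Lemma 3.2.** *In cases (a) and (c), the nonsingular part of the intersection form on $H_2(W;U)$ is metabolic.*

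*Proof.* Use the lifts of the $\xi_i$ to $\mathbb Z[G/G^{(n+1)}]$. They define a map $U^s\to H_2(W;U)$ whose image $S$ is isotropic.

Adjoin $s$ generators in degree three to $C_*(W,X;\mathbb Z[G/G^{(n+1)}])$, with boundaries representing the $\xi_i$. The new complex has no third homology over $\mathbb F_p$, because the $\xi_i$ are independent in $H_2(W,X;\mathbb F_p)$. By Lemma 3.1 it has none over $U$.

So the image $S_X$ of $S$ in $H_2(W,X;U)$ has dimension $sd$. The same is true of its image $S_Y$ in $H_2(W,Y;U)$. These two relative groups are dual and have dimension $2sd$. Hence $S_X$ is exactly the annihilator of $S_Y$.

If $x\in S^\perp$, then its image in $H_2(W,X;U)$ lies in $S_X$. Thus $x\in S+\operatorname{im}H_2(X;U)$. The second summand lies in the radical, so modulo the radical $S=S^\perp$. ∎

For abelian coefficients, compare [CNT, Proposition 5.10].

In case (a), $S$ is spanned by the lifts of the $\xi_i$ to $W'$, which are defined over the subfield $k(\mathcal H)$. Dimensions are unchanged by field extension, so $\lambda_{W'}$ is already metabolic over $k(\mathcal H)$. Therefore
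$$\tau(M',\chi)=-\operatorname{sign}(W')\langle1\rangle\quad\text{for all }\chi\colon G'\to\mu.\tag{3.2}$$
This proves Theorem B(1).

### 3.3 Extending characters

**Lemma 3.3.** *Let $R=\Lambda$ in case (b) and $R=\mathbb Z$ in case (c). Then $P=\ker(H_1(M';R)\to H_1(W';R))$ is a Lagrangian.*

*Proof.* We adapt [COT1, Theorem 4.4]. Let $Q$ be the fraction field of $R$. The lifts of the $\xi_i,\eta_i$ span a free submodule $B\subset H_2(W';R)$ of rank $2sd$. Its intersection matrix $\left(\begin{smallmatrix}0&I\\I&*\end{smallmatrix}\right)$ is unimodular. So $B\otimes Q\to H_2(W',X';Q)$ is injective, and by (3.1) it is bijective.

It follows that $H_1(X';Q)\to H_1(W';Q)$ is an isomorphism, and likewise for $Y'$. Since $H_1(M';R)/P$ embeds in $H_1(W';R)$, this gives (L2). It also follows that $H_2(W';Q)$ and $B\otimes Q$ have the same image in $H_2(W',M';Q)$.

Let $x\in P$ be torsion, and write $x=\partial y$ with $y\in H_2(W',M';R)$. Since $B$ is unimodular, we may subtract an element of $B$ to make $y$ orthogonal to $B$. Over $Q$ we have $\partial y=0$, so $y$ comes from $B\otimes Q$. Orthogonality forces $y=0$ over $Q$, so $y$ is torsion.

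Thus the torsion part of $P$ equals $\partial\,TH_2(W',M';R)$, and (2.1) gives (L1). ∎

This proves Theorem B(2).

*Proof of Theorem A.* Extend $\phi$ over a $1.5$-solvable cobordism $W$, and take $P$ from Lemma 3.3 in case (c). Since $\mu$ is divisible, every $\chi$ that kills $P$ extends over $W'$. Lemma 3.2 in case (c) gives $\operatorname{sign}(W')=0$. Now apply (3.2). ∎

*Proof of Theorem B(3).* Let $\mathcal F_j$ be the $\Lambda$-module of functions $\mathbb Z\to\mathbb F_q$ of period $q^j$, and let $\mathcal F=\bigcup_j\mathcal F_j$. On $\mathcal F$, the operator $t-1$ is locally nilpotent. It is also surjective, since the partial sums of a function of period $q^j$ have period $q^{j+1}$. So $\mathcal F$ is divisible, and hence injective over $\Lambda$.

Let $N$ be $M'$ or $W'$, and let $N_j$ be its $q^j$-fold cyclic cover. Then, naturally in $N$,
$$\varinjlim H^1(N_j;\mathbb F_q)=H^1(N;\mathcal F)=\operatorname{Hom}_\Lambda(H_1(N;\Lambda),\mathcal F).$$
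The character $\chi$ gives a homomorphism $H_1(M';\Lambda)\to\mathcal F_0\subset\mathcal F$ that kills $P$. By injectivity, it extends to $H_1(W';\Lambda)$. ∎

### 3.4 Recovering the theorems of Friedl–Powell and Kim

Suppose $L$ is $1.5$-solvably cobordant to $\mathbf H$. Gluing on $X_{\mathbf H}\times I$ gives a $1.5$-solvable cobordism between the closed manifolds $X=X_L\cup-X_{\mathbf H}$ and $Y=T^3$. Apply Theorem A with $\phi$ an isomorphism onto $\mathbb Z^3$.

Here $Y'$ is a 3-torus. By (L1) and (L2), $P\cap H_1(X')$ is a metaboliser in $TH_1(X')$. The inclusions identify this linking form with the one used in [FP1]; see [FP1, Corollary 2.8 and Lemma 2.11].

A character of $X'$ that kills the metaboliser extends to $H_1(M')/P$, and then $\tau(M',\chi)=0$. The character on $Y'$ makes no contribution to the Friedl–Powell invariant, by [FP1, Lemma 3.4]. Passing to $L^0(\mathbb C(\mathcal H))\otimes\mathbb Z[1/q]$ therefore gives $\tau(L,\chi)=0$.

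## 4. Deep curves survive in finite covers

From now on $r=1$ and $q\ge5$. For a group $G$ with an epimorphism $\psi\colon G\to\mathbb Z$, put
$$D_0G=\ker\psi,\qquad D_{i+1}G=[D_iG,D_iG]\,(D_iG)^q.$$
These normal subgroups are functorial for homomorphisms over $\mathbb Z$, and $G^{(i+1)}\subset D_iG$. A tilde denotes the infinite cyclic cover given by $\psi$.

We use the following classical fact.

**Lemma 4.1.** *Let $N'\to N$ be a cover of degree $d$ whose monodromy is a $q$-group. Then $\dim H_i(N';\mathbb F_q)\le d\dim H_i(N;\mathbb F_q)$. If $H_*(N;\mathbb F_q)$ is finite dimensional, the $\mathbb F_q$-Euler characteristic is multiplied by $d$.*

*Proof.* Filter the permutation module by $d$ trivial modules and use the long exact sequences. ∎

In particular, if $H_1(D_0G;\mathbb F_q)$ is finite, then every $D_0G/D_iG$ is a finite $q$-group.

**Hypothesis (∗).** $X$ is a link exterior. The submanifold $Z\subset X$, possibly all of $X$, is homeomorphic to the exterior of a link with one or two components. The homomorphism $\psi\colon\pi_1X\to\mathbb Z$ is onto on $\pi=\pi_1Z$, and is nonzero on each boundary torus of $X$ and of $Z$. Moreover:

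- $H_*(\widetilde X;\mathbb F_q)$ and $H_*(\widetilde Z;\mathbb F_q)$ are finite dimensional;
- the deck transformation acts on $H_1(\widetilde Z;\mathbb F_q)$ with odd order;
- $h>5(b+1)$, where $h=\dim H_1(\widetilde Z;\mathbb F_q)$ and $b=\dim H_1(\partial\widetilde Z;\mathbb F_q)$.

The manifold $Z$ has the homotopy type of a 2-complex of Euler characteristic zero. So $H_2(Z;\Lambda)$ is free, of the same rank as $H_1(Z;\Lambda)$. Thus $h<\infty$ implies $H_2(\widetilde Z;\mathbb F_q)=0$.

The following proposition plays the role of the higher order Alexander module argument of [CT].

**Proposition 4.2.** *Assume (∗). Let $W$ be an $n.5$-solvable cobordism from $X$ to any $Y$, and extend $\psi$ to $G=\pi_1W$. Then $D_0G/D_nG$ is a finite $q$-group, and $\pi^{(n)}$ has nontrivial image in it.*

*Proof.* By (3.1) and (∗), $H_1(W;\mathbb F_q(t))=0$. This gives the finiteness.

Choose $u\in\pi$ with $\psi(u)=1$. Let $N_i\subset\pi$ be the preimage of $D_iG$. For $0\le i<n$ put
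$$d_i=[N_0:N_i],\qquad A_i=H_1(N_i;\mathbb F_q),\qquad V_i=N_i/N_{i+1}.$$
Then $V_i$ is the image of $A_i$ in $H_1(D_iG;\mathbb F_q)$. By Lemma 4.1, $\dim A_i=d_i(h-1)+1$.

The subgroup $G'=D_iG\cdot\langle u\rangle$ is $(q,n)$-admissible. Let $Z'\subset M'$ be the component over $Z$ with group $N_i\langle u\rangle$. Then $H_1(Z';\Lambda)=A_i$ and $H_1(W';\Lambda)=H_1(D_iG;\mathbb F_q)$.

The inclusion $Z'\subset M'$ preserves linking pairings. By Theorem B(2), the kernel of $A_i\to V_i$ is therefore isotropic. By duality, the radical of the pairing on $A_i$ is the image of $H_1(\partial Z';\Lambda)$, which has dimension at most $d_ib$. Hence
$$\dim V_i\ \ge\ \tfrac12(\dim A_i-d_ib)\ >\ \tfrac12d_i(h-1-b)\ >\ \tfrac25d_ih.\tag{4.1}$$

We prove by induction that $\pi^{(i)}\not\subset N_i$ for $1\le i\le n$.

The Wang sequence gives $\dim A_0/(u-1)A_0\le1$, whereas $\dim V_0>2$. So $(u-1)V_0\ne0$. Thus some commutator $[u,v]$ with $v\in N_0$ lies outside $N_1$.

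Now let $1\le i<n$ and $g\in\pi^{(i)}\setminus N_i$. Since $\pi^{(i)}\subset N_{i-1}$, the element $g$ has order $q$ modulo $N_i$. The five term exact sequence of $N_i\subset N_i\langle g\rangle$ contains
$$\mathbb F_q\to A_i/(g-1)A_i\to H_1(N_i\langle g\rangle;\mathbb F_q)\to\mathbb F_q\to0.$$
Together with Lemma 4.1, this gives
$$\dim A_i/(g-1)A_i\ \le\ \frac{d_i}q(h-1)+1\ \le\ \frac{d_ih}{q}.$$
If $(g-1)^2V_i=0$, then $\dim V_i\le2\dim V_i/(g-1)V_i\le2d_ih/q$. This contradicts (4.1), since $q\ge5$.

So $[g,[g,v]]\notin N_{i+1}$ for some $v\in N_i$. Since $[g,v]\in\pi^{(i)}$, this double commutator lies in $\pi^{(i+1)}$. ∎

## 5. A discriminant obstruction

Assume (∗) and fix $n\ge1$. We construct infinitely many modifications of $X$ and distinguish them by the discriminant of $\tau$. Discriminants of Casson–Gordon invariants were studied in [GL]. The use of a separate prime for each example follows [C1].

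### 5.1 The construction

**The curves.** The image of $\pi^{(n)}$ in $\pi/D_nπ$ is finite. Choose disjoint curves $\gamma_1,\dots,\gamma_m\subset Z$, representing elements of $\pi^{(n)}$, that generate this image. By crossing changes among these curves, we may assume they form a trivial link in $S^3\supset X$.

**The primes.** Let $\widehat X$ be the cover of $X$ with group $D_n\pi_1X$. It is an infinite cyclic cover of a finite cover of $X$. Its chain complex is thus finite and free over $\mathbb Z[t^{\pm1}]$.

By Lemma 4.1 this complex is acyclic over $\mathbb F_q(t)$. It is then acyclic over $\mathbb Q(t)$, and so over $\mathbb F_\ell(t)$ for all but finitely many primes $\ell$. Call these primes *good*. For a good prime $\ell$, $H_*(\widehat X;\mathbb F_\ell)$ is finite dimensional.

Fix a primitive root $g_0$ modulo $q^2$, and let $w\in\{1,\dots,q-1\}$ be its inverse modulo $q$. By Dirichlet's theorem we can choose distinct good primes
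$$\ell_{a,j}>q,\qquad \ell_{a,j}\equiv g_0\pmod{q^2}\qquad(a\ge1,\ 1\le j\le m).$$

**The knots.** By Seifert's realisation theorem there is a knot $K_{a,j}$ with Alexander polynomial
$$\Delta_{a,j}(t)=1+\frac{w\ell_{a,j}-1}{q}\prod_{i=1}^{(q-1)/2}(2-t^i-t^{-i}).$$
This polynomial is positive on the unit circle. Also $\Delta_{a,j}(-1)=1$, so the Arf invariant is zero. For every primitive $q$-th root of unity $\zeta$ the product equals $q$, so
$$\Delta_{a,j}(\zeta)=w\ell_{a,j},\qquad\Delta_{a,j}(1)=1.\tag{5.1}$$

**The manifolds.** Put $(X_0,Z_0)=(X,Z)$. For $a\ge1$, obtain $(X_a,Z_a)$ by the satellite construction. That is, replace a neighbourhood of each $\gamma_j$ by $X_{K_{a,j}}$, interchanging meridian and longitude.

Collapsing the knot exteriors to solid tori gives degree one maps $f\colon(X_a,Z_a)\to(X,Z)$. These induce isomorphisms on the homology of the infinite cyclic covers, since $\psi(\gamma_j)=0$. So $(X_a,Z_a)$ also satisfies (∗).

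The next fact is standard; compare [Co, §8].

**Lemma 5.1.** *Each knot group $J_j=\pi_1X_{K_{a,j}}$ maps into $(\pi_1Z_a)^{(n)}$. The map $f_*\colon\pi_1Z_a\to\pi$ is onto, with kernel contained in $(\pi_1Z_a)^{(n+1)}$.*

*Proof.* By van Kampen's theorem, $f_*$ is onto and its kernel is normally generated by the $[J_j,J_j]$. Suppose all $J_j$ map into the $i$-th derived subgroup, with $i<n$. Then $\ker f_*$ lies in the $(i+1)$-st. Since $f_*J_j=\langle\gamma_j\rangle\subset\pi^{(i+1)}$, each $J_j$ also maps into the $(i+1)$-st. Induction proves both claims. ∎

**Proposition 5.2.** *There is an $n$-solvable cobordism $E_a$ from $X$ to $X_a$ with $\pi_1E_a=\pi_1X$. With any coefficients, its intersection form modulo the classes from $X$ is $\bigoplus_jB_j(\gamma_j)$. Here each $B_j(t)$ is a Hermitian matrix over $\mathbb Z[t^{\pm1}]$ that is nonsingular and has signature zero at every point of the unit circle.*

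*Proof.* This is the construction of [COT2, Proposition 3.1]. Since the Arf invariant vanishes, zero surgery on $K_{a,j}$ bounds a spin 4-manifold $V_j$ of signature zero, with $\pi_1V_j=\mathbb Z$ generated by a meridian. This manifold is homotopy equivalent to a wedge of a circle and 2-spheres.

Its equivariant intersection matrix $B_j(t)$ presents the Alexander module. So $B_j(t)$ is nonsingular on the unit circle. Its signature there is constant, and equals $\operatorname{sign}V_j=0$.

Glue each $V_j$ to $X\times I$, identifying the surgery solid torus with a neighbourhood of $\gamma_j\times1$. The result $E_a$ is a cobordism from $X$ to $X_a$. It is homotopy equivalent to $X$ wedged with 2-spheres, and it has the stated form.

Modulo the $n$-th derived subgroup the $\gamma_j$ are trivial, so the form becomes $\bigoplus_jB_j(1)$. This integral form is even and unimodular with signature zero. It is therefore hyperbolic. ∎

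### 5.2 Distinguishing the manifolds

**Theorem 5.3.** *If $a\ne a'$, then $X_a$ and $X_{a'}$ are not $n.5$-solvably cobordant.*

*Proof.* Suppose $W$ is such a cobordism. We may assume $a\ge1$. Put $G=\pi_1W$ and $M=\partial W$, and in this proof write $\pi=\pi_1Z_a$. The homomorphism $\psi$ extends over $W$. The extension restricts to $\psi$ on both ends, because meridians generate the first homology.

By Lemma 5.1, the meridians of the knots $K_{a,j}$ generate the image of $\pi^{(n)}$ in $\pi/D_n\pi$. By Proposition 4.2, one of them, say the meridian $\gamma$ of $K_{a,j}$, is nonzero in
$$V=D_{n-1}G/D_nG.$$
Put $\ell=\ell_{a,j}$.

**Step 1: a character that is nontrivial on an odd number of lifts of $\gamma$.**

Choose $u\in\pi$ with $\psi(u)=1$. The finite $q$-group $D_0\pi/D_n\pi$ has Frattini quotient $H_1(\widetilde Z_a;\mathbb F_q)$, on which $u$ acts with odd order. The automorphisms of a finite $q$-group that act trivially on its Frattini quotient form a $q$-group. So $u$ acts on $D_0\pi/D_n\pi$ with odd order.

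We may therefore choose an odd $e>0$ such that $\sigma=u^e$ commutes with $\gamma$ modulo $D_nG$, and acts on the finite group $D_0G/D_nG$ with order a power of two. Put
$$G'=D_{n-1}G\cdot\langle\sigma\rangle,\qquad\Omega=G'\backslash G.$$
Then $G'$ is $(q,n)$-admissible, and $|\Omega|=e\,[D_0G:D_{n-1}G]$ is odd.

For $\omega=G'g\in\Omega$, the lift of $\gamma$ at $\omega$ is a closed curve in $W'$. Its class is
$$x_\omega=[g\gamma g^{-1}]\in H_1(G';\mathbb F_q).$$
Since $G'/D_nG=V\rtimes\langle\sigma\rangle$, we have $H_1(G';\mathbb F_q)=V/(\sigma-1)V\oplus\mathbb F_q$.

Some power $\sigma^{2^i}$ is central modulo $D_nG$ and lies in $G'$. So right multiplication by $\sigma$ permutes $\Omega$ with order a power of two. Moreover $x_{\omega\sigma}=x_\omega$, because $\sigma$ commutes with $\gamma$ modulo $D_nG$.

Suppose $\omega=G'g$ is fixed by $\sigma$. Then $g\sigma g^{-1}$ lies in $G'$ and has the same $\psi$-value as $\sigma$. So it is congruent to $\sigma$ modulo $D_{n-1}G$, and acts on $V$ as $\sigma$ does. Hence $g\gamma g^{-1}$ is a nonzero $\sigma$-invariant element of $V$. Since $\sigma$ acts with order prime to $q$, invariants inject into coinvariants. Thus $x_\omega\ne0$.

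It follows that $\{\omega:x_\omega=0\}$ is a union of $\sigma$-orbits of even size. So the number $\nu$ of $\omega$ with $x_\omega\ne0$ is odd.

For $\chi\in H^1(G';\mathbb F_q)$ put
$$\operatorname{wt}(\chi)=\#\{\omega:\chi(x_\omega)\ne0\}.$$
Let $\beta=\dim H^1(G';\mathbb F_q)$, and choose one nonzero $\chi$ on each line. Each nonzero $x_\omega$ is detected by exactly $q^{\beta-1}$ of the chosen characters. Their weights therefore sum to $\nu q^{\beta-1}$, which is odd. Hence some $\chi$ has odd weight.

From now on, identify $\mathbb F_q$ with the $q$-th roots of unity in $\mu$.

**Step 2: the twisted homology of $M'$.**

The prime $\ell$ is a primitive root modulo every power of $q$. So $F=\mathbb Z[\mu]/\ell$ is a field. Let $R$ be the localisation of $\mathbb Z[\mu][t^{\pm1}]$ at the prime ideal $(\ell)$. It is a discrete valuation ring with uniformiser $\ell$, residue field $F(t)$ and fraction field $k(t)$. Its valuation $v$ is invariant under the involution.

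Take any $\chi\in H^1(G';\mathbb F_q)$, and twist $R$ by $\chi t^\psi$. We claim that $H_*(M';R)$ is torsion and that
$$\operatorname{length}H_1(M';R)=\operatorname{wt}(\chi).\tag{5.2}$$

Let $U$ be the induced representation of $G$ on $R^\Omega$, so that $H_*(M';R)=H_*(M;U)$. The subgroup $D_nG$ acts trivially on $U$. By Lemma 5.1, so do the commutator subgroups of all the inserted knot groups. Hence $U|_M$ is pulled back along the collapse map $f\colon M\to N$, where $N=X\cup-X$.

We first show that $H_*(N;U)=0$. By Mayer–Vietoris and Nakayama's lemma, it suffices to prove acyclicity with coefficients in $U/\ell U$ on each copy of $X$ and on each boundary torus. Write $U/\ell U=U_0\otimes F(t)$, where $U_0$ is induced from $\chi$ over $F$. We need the homology of each infinite cyclic cover with coefficients in $U_0$ to be finite dimensional.

For a torus, this cover is a finite union of annuli. On $\widetilde X$, the system $U_0$ is a representation of the finite $q$-group $D_0\pi_1X/D_n\pi_1X$ in characteristic $\ell\ne q$. It is thus a summand of a finite sum of regular representations. Its homology is then a summand of a finite sum of copies of $H_*(\widehat X;F)$, which is finite dimensional because $\ell$ is good. So $H_*(N;U)=0$.

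Consequently $H_i(M;U)=H_{i+1}(f;U)$. By excision, the right side is a sum over the inserted knots $K$ of the homology of the maps $X_K\to S^1\times D^2$.

Over $\mathbb Z[\mathbb Z]$, the mapping cone of such a map has the Alexander module as its only homology, in degree two. It is therefore chain equivalent to a two-term complex given by a square matrix with determinant $\Delta_K$.

The meridian of $K$ lies in $D_{n-1}G$, so it acts on $U$ diagonally, by $q$-th roots of unity $\zeta_\omega$. By (5.1), every $\Delta_K(\zeta_\omega)$ is nonzero. So $K$ contributes only to $H_1(M;U)$, and its contribution has length
$$\sum_{\omega\in\Omega}v\big(\Delta_K(\zeta_\omega)\big).$$
By (5.1), this sum is $\operatorname{wt}(\chi)$ for $K=K_{a,j}$ and zero for every other inserted knot. This proves (5.2).

**Step 3: the discriminant.**

The map $\delta\colon L^0(k(t))\to\mathbb Z/2$ given by $\delta[\lambda]=v(\det\lambda)$ is well defined, because norms have even valuation. It kills $\langle1\rangle$.

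Take coefficients in $R$, and put $I=\partial\,TH_2(W',M')$. By (2.1), $I^\perp=\operatorname{im}\partial$. So $I^\perp/I$ is the cokernel of
$$H_2(W')/\text{torsion}\longrightarrow H_2(W',M')/\text{torsion}.$$
This map is the intersection form, so the cokernel has length $v(\det\lambda_{W'})$. Since the linking form is nonsingular,
$$\operatorname{length}H_1(M')=\operatorname{length}I+\operatorname{length}I^\perp=2\operatorname{length}I+v(\det\lambda_{W'}).$$

After extending scalars from $k(t^e)$ to $k(t)$, equation (5.2) now gives
$$\delta\tau(M',\chi)\equiv\operatorname{wt}(\chi)\pmod2.$$
The right side is odd for the character from Step 1, and zero for the trivial character. This contradicts Theorem B(1). ∎

## 6. Proofs of Theorems C and D

### 6.1 Curves that do not affect the components

**Lemma 6.1.** *Let $J_1,J_2$ be components of a link $J$. Suppose finitely many elements of $\pi_1X_J$ are products of commutators $[m_1,m_2]^{\pm1}$, where $m_i$ is a based meridian of $J_i$. Then they are represented by disjoint curves that bound disjoint discs missing $J\setminus J_1$, and that also bound disjoint discs missing $J\setminus J_2$.*

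*Proof.* Represent each occurrence of a meridian by a small meridional disc joined to the base point by an arc. Take these disjoint away from the base point.

For each commutator, plumb two untwisted bands along its two loops. This gives a punctured torus whose boundary represents the commutator. It has two caps, one meeting $J$ only in $J_1$ and the other only in $J_2$.

Take boundary connected sums to represent the products. Compressing along either family of caps gives the required discs. ∎

Suppose $J=J_1\cup J_2$ has unknotted components and linking number one. Then the lemma applies to every element of the commutator subgroup.

To see this, take the quotient of $\pi_1X_J$ by the normal subgroup generated by all the $[m_1,m_2]$. Let $A_i$ be the subgroup of this quotient generated by the meridians of $J_i$. The normal subgroups $A_1,A_2$ commute and generate. The quotient by either of them is cyclic, since the components are unknotted.

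So the commutator subgroup lies in $A_1\cap A_2$, which is central. The group is then generated by its centre and one peripheral subgroup, because the latter maps onto $H_1$. Hence the group is abelian, as required.

### 6.2 The base link

Write $H_1(X_{\mathbf H})=\mathbb Z^2$ multiplicatively, with meridians $x,y$.

**Lemma 6.2.** *Let $f\in\mathbb Z[x^{\pm1},y^{\pm1}]$ satisfy $f\equiv1$ modulo $(x-1)(y-1)$. There is a link $L_0$ with unknotted components, smoothly concordant to $\mathbf H$, whose Alexander module has a square presentation matrix with determinant $f\bar f$ up to a unit.*

*Proof.* Let $\alpha$ be an unknot split from $\mathbf H$, with meridian $g$. The group of $\mathbf H\cup\alpha$ is $\mathbb Z^2*\langle g\rangle$.

The Fox derivative of $[x,gyg^{-1}]$ with respect to $g$, evaluated at $g=1$, is $-(x-1)(y-1)$. So there is a product $g'$ of $\mathbb Z^2$-conjugates of this commutator and its inverse such that $gg'$ has derivative $f$.

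Represent $g'$ as in Lemma 6.1. Band this curve to a meridian of $\alpha$, away from the discs, to obtain a curve $\beta$ representing $gg'$. After deleting either component of $\mathbf H$, the curve $\beta$ is isotopic to a meridian of $\alpha$.

Zero surgery on $\alpha\cup\beta$ therefore gives $S^3$, and carries $\mathbf H$ to a link $L_0$ with unknotted components. Regard $\alpha$ as a 1-handle and $\beta$ as a cancelling 2-handle attached to $S^3\times I$. Then $\mathbf H\times I$ becomes a smooth concordance from $\mathbf H$ to $L_0$.

The universal abelian cover of $X_{L_0}$ is obtained from $\mathbb R^2\times I$ by surgery on the lifts of $\alpha$ and $\beta$. Its first homology is presented by their equivariant linking matrix. Up to units and conjugation, this matrix is $\left(\begin{smallmatrix}0&f\\\bar f&*\end{smallmatrix}\right)$. ∎

Each boundary torus of $X_{L_0}$ maps isomorphically to $\mathbb Z^2$ on first homology. So the given slopes, taken on both tori, determine a finite set $\mathcal S$ of primitive elements of $\mathbb Z^2$.

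Choose $c\ne0$ so that the homomorphism given by $\psi(x)=1$, $\psi(y)=c$ is nonzero on every element of $\mathcal S$. Put
$$\Pi=(x-1)(y-1)\prod_{z\in\mathcal S}(z-1).$$
Fix any prime $q\ge5$. Choose an odd prime $p\ne q$ that divides neither $c$ nor any $\psi(z)$ with $z\in\mathcal S$.

The cyclotomic polynomial $\Phi_p(t)$ is then a unit in the finite ring $\Lambda/(\Pi(t,t^c))$. Hence there are $\kappa\ge4$ and $\Theta\in\mathbb Z[t^{\pm1}]$ with
$$\Phi_p(t)^\kappa\equiv1+\Pi(t,t^c)\,\Theta(t)\pmod q.$$
Let $L_0$ be the link given by Lemma 6.2 for $f=1+\Pi\cdot\Theta(x)$.

**Lemma 6.3.** *The manifold $X=Z=X_{L_0}$ satisfies (∗).*

*Proof.* Let $A$ be the Alexander module. A peripheral subgroup gives a splitting $\pi/\pi^{(2)}=A\rtimes\mathbb Z^2$. If $z_0$ generates the kernel of $\psi$ on $\mathbb Z^2$, it follows that
$$H_1(\widetilde Z)=A/(z_0-1)A\oplus\mathbb Z,$$
with trivial action on the last summand.

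So $H_1(\widetilde Z;\mathbb F_q)$ has characteristic polynomial $(t-1)\Phi_p^{2\kappa}$. Its eigenvalues have odd order and $q$ is odd, so $t$ acts with odd order. Finally, $b=2$ and $h=1+2\kappa(p-1)\ge17>5(b+1)$. ∎

### 6.3 Proof of Theorem C

Apply §5 to $X=Z=X_{L_0}$, choosing the curves $\gamma_j$ by Lemma 6.1. Then $X_a$ is the exterior of a link $L_a$. The $\gamma_j$ bound disjoint discs missing either chosen component, so the components of $L_a$ are unknotted.

Part (1) follows from Proposition 5.2, and part (2) from Theorem 5.3. In both cases we stack with the exterior of the concordance from $L_0$ to $\mathbf H$ where needed.

For (3), the collapse $M_a\to M_0$ is onto on fundamental groups. Its kernel is normally generated by the commutator subgroups of the inserted knot groups. By Lemma 5.1, it lies in the $(n+1)$-st derived subgroup.

Gluing $X_{\mathbf H}\times I$ to $E_a$ gives a cobordism from $M_0$ to $M_a$ with fundamental group $\pi_1M_0$. The difference of the $\rho$-invariants is the $L^2$-signature of this cobordism minus its ordinary signature. By Proposition 5.2 and $L^2$-induction from cyclic subgroups, both are sums of averages of signatures of the $B_j$ at points of the unit circle. So both are zero.

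For (4), use the finite abelian covers of the same cobordism. The $\gamma_j$ are null-homologous, so these covers identify the characters on the two ends. The linking forms agree by [FP1, Lemma 4.2].

The twisted and untwisted intersection forms of these covers are sums of complex Hermitian matrices $B_j(\zeta)$ of signature zero. They are Witt trivial over $\mathbb C$. So $L_a$ has the same Friedl–Powell invariants as $L_0$, which is concordant to $\mathbf H$.

For (5), Lemma 5.1 shows that $L_a$ has the same Alexander module $A$ as $L_0$. Filling along $z\in\mathcal S$ gives a group whose metabelian quotient is $(A/(z-1)A)\rtimes\mathbb Z$. Since $f\bar f\equiv1$ modulo $z-1$, we have $A/(z-1)A=0$. ∎

### 6.4 Proof of Theorem D

**The unknot.** Let $L_0$ be the connected sum of six figure eight knots, which is smoothly slice. Take $X=Z=X_{L_0}$ and $q=11$. Modulo $11$,
$$t^2-3t+1=(t-5)(t-9),$$
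and both roots have order five. Also $h=12$ and $b=1$. So (∗) holds. The proofs of (1)–(3) above apply unchanged.

**Links.** Let $J\subset L$ be unknotted, and let $J'$ be another component with $c=\operatorname{lk}(J,J')\ne0$. Choose a prime $q\ge5$ not dividing $c$. Carry out §6.2 with this $c$ and with $\mathcal S=\varnothing$. Call the resulting link $S_0$ and its exterior $Z$.

The second component of $S_0$ is unknotted, so $S_0$ defines a pattern of winding number one in a solid torus. Let $L_0$ be obtained by applying this pattern to $J$. The handles in Lemma 6.2 cancel in the complement of the second component. So the pattern is smoothly concordant to the core of the solid torus, and $L_0$ is smoothly concordant to $L$.

Let $X=X_{J\cup J'}\cup Z$ be the exterior of the corresponding two-component sublink of $L_0$. Let $\psi$ send both its meridians to $1$. On $Z$ this is the homomorphism used in §6.2.

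Since $q\nmid c$, the pair $(X_{J\cup J'},\partial\nu J)$ is $\mathbb F_q$-acyclic. It is therefore $\mathbb F_q(t)$-acyclic. With Lemma 6.3, this shows that $(X,Z)$ satisfies (∗).

Apply §5 to $(X,Z)$, with curves chosen by Lemma 6.1. They bound disjoint discs in the solid torus, so they form a trivial link. The resulting $Z_a$ are exteriors of links $S_a$ with unknotted components. Let $L_a$ be obtained by applying the pattern $S_a$ to $J\subset L$. Since $J$ is unknotted, so is its replacement.

A solvable cobordism between $L_a$ and $L_{a'}$ gives one between $X_a$ and $X_{a'}$, by filling in the other components as in §2.1. So Theorem 5.3 proves (2). Parts (1) and (3) follow as before from the construction of Proposition 5.2, performed on $X_{L_0}$. ∎
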